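\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}

\begin{document}
\title[Circle actions and logarithmic transformations]
{Circle actions and logarithmic transformations on the six-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Viaclovsky proved that the multiplicities $3$ and $4$ in the
Alp\"oge--Claude construction can be replaced by any coprime pair $3k,4l$,
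and that the resulting complex structures on $S^6$ are distinct and not
rigid. We give a shorter proof. A circle action lets us deduce the vanishing
of the second homology from simple connectivity, without a spectral sequence
or a presentation matrix.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The complex six-spheres of Alp\"oge--Claude \cite{AC} are fibered over
$\PP^1$ by complex $2$-tori. In Engel's account \cite{Engel}, a rational
elliptic surface and a small parameter $u\neq0$ determine a compact threefold
$X(u)\to\PP^1$ with singular fibers over $0,1,\infty$. Logarithmic
transformations of orders $3$ and $4$ at the first two points turn $X(u)$
into a sphere. The purpose of this paper is to give a short proof of the
following extension, due to Viaclovsky.

\begin{theorem}[{\cite[Theorem~1.1]{Via}}]
\label{t:main}
Suppose that $u\in\CC^\times$ is sufficiently small, and that $k,l$ are
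positive integers such that $3k$ and $4l$ are coprime.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suitable twisted logarithmic transformations of $X(u)$, of order $3k$
at $0$ and order $4l$ at $1$, produce a threefold $X_{3k,4l}(u)$
diffeomorphic to $S^6$.
\item Two such threefolds $X_{3k,4l}(u)$ and $X_{3k',4l'}(u')$ can be
biholomorphic only if $(k,l)=(k',l')$.
\item The Kuranishi space of each $X_{3k,4l}(u)$ has dimension at least one.
\end{enumerate}
\end{theorem}

As in \cite{Via}, we allow all translation vectors satisfying condition
\eqref{bezout} below.

Write $X=X_{3k,4l}(u)$. The difficult point is that $H_2(X;\ZZ)=0$. For
$k=l=1$, this is proved in \cite{Engel} with the Leray spectral sequence. In
\cite{Via}, the second homology of the smooth part is computed from the Serre
spectral sequence, the relations imposed by each of the three fillings are
found in an explicit basis, and the result is a $4\times4$ presentation
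matrix. Its determinant turns out to be the one that governs $\pi_1(X)$.

We show directly that $\pi_1(X)=1$ forces $H_2(X;\ZZ)=0$. A circle acts on
$X$, and since every loop in $X$ contracts, every torus swept out by a loop
is null-homologous. Up to such tori, each multiple fiber carries only one
class, and comparing the two multiple fibers shows that it vanishes in $X$.
Only one further generator of $H_2(X;\ZZ)$ remains, and it bounds a solid
torus near the fiber at infinity. We never compute the homology of the smooth
part or of the boundaries of the fillings. Of the cohomology of the fiber at
infinity, we need only the top group and the Euler characteristic.

\begin{remark}
Several ingredients come from earlier work. The construction of $X(u)$ and
its monodromy are quoted from \cite{Engel}, as they are in \cite{Via}.
Proposition~\ref{logprop}, Theorem~\ref{simply} and Proposition~\ref{nonbih}
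are condensed forms of arguments in \cite{Engel,Via}. The solid torus at
infinity appears in \cite[Proposition~4.3]{Via} and in Yang's paper
\cite[Section~7]{Yang}. Yang also uses the Mayer--Vietoris sequence of the two
finite pieces, and evaluates its connecting map on tori swept around infinity.
Lupercio, Meersseman and Verjovsky used the circle action to recognize the
original sphere, by determining the topology of the whole orbit space and of
the circle bundle away from the fixed curve. We know their proof only through
the account in \cite[Section~4]{KLLMV}. Here we divide only the two multiple
fibers by the circle. Our contribution is Lemma~\ref{finite}, together with
the observation that a rational calculation then finishes the proof.
\end{remark}

\subsection{Questions}
The spheres of \cite{LR,ViaTwo} start from other rational elliptic surfaces
and have other kinds of singular fibers. Can the vanishing of their second
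homology be deduced from simple connectivity in the same way? This might help
with the problem, posed in \cite{Via}, of deciding which surfaces allow
infinitely many multiplicities.

\subsection{Outline}
Section~\ref{back} states what we use from \cite{Engel} and defines $X$.
Section~\ref{fund} shows that $X$ is simply connected. Section~\ref{hom}
contains the new argument and completes the proof of Theorem~\ref{t:main}.
We assume no result of \cite{Via}, and we do not assume the case $k=l=1$.

\subsection{AI Statement}
This paper was written by an AI system and has not been checked by a human
reader.

\section{Background}
\label{back}

Let $S\to\PP^1$ be the rational elliptic surface with fibers of types
$\mathrm{IV}^*,\mathrm{III},\mathrm{I}_1$ over $0,1,\infty$. Let $O$ be its
zero section, $P$ a generator of its Mordell--Weil group, and $M^\times$ the
$\CC^\times$-bundle associated with $\mathcal O_S(P-O)$. Over
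$\CC=\PP^1\setminus\{\infty\}$, the threefold $X(u)$ is
$M^\times/\langle u\phi\rangle$, where $\phi$ is the lift of translation by
$-6P$ given by \cite[Corollary~2.2]{Engel}. It is completed over $\infty$ by
Mumford's construction.

Set $U=\CC\setminus\{0,1\}$ and $V=X(u)|_U$. We take $\frac12$ as base point,
and denote the fiber there by $T$ and its first homology by $\Lambda$. For
$i=0,1$, let $\gamma_i$ be the counterclockwise circle of radius $\frac12$
about $i$. Paths are composed from right to left, and
$\gamma_\infty=(\gamma_0\gamma_1)^{-1}$ is a meridian of $\infty$. Let $A_i$
be the monodromy of $\gamma_i$ on $\Lambda$. We use the following facts, valid
for all sufficiently small $u\ne0$.

\begin{enumerate}[label=(E\arabic*),leftmargin=*,itemsep=4pt]
\item\label{E1} \cite[Propositions~2.4, 2.6, 2.8 and 2.9]{Engel}
The space $X(u)$ is a compact complex manifold, and $X(u)\to\PP^1$ has a
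holomorphic section $\sigma$. The map $V\to U$ is a smooth family of complex
$2$-tori. Its fiber over $t$ is the quotient of the semiabelian surface
$M_t^\times$ by the translation $u\phi$. We take $\sigma$ as the origin of
these tori. We write $\delta\in\Lambda$ for the class of the circle in
$\CC^\times$, and $\psi:\Lambda\to\ZZ$ for the surjection defined by the
covering $M^\times_{1/2}\to T$.

\item\label{E2} \cite[Propositions~2.7 and 2.8]{Engel}
In a coordinate $q$ on a disc $\Delta_\infty$ about $\infty$, the smooth
fibers are $(\CC^\times)^2/\langle(c_1q,c_2),(c_3,c_4q)\rangle$, where the
$c_j$ are holomorphic units. The manifold $N_\infty=X(u)|_{\Delta_\infty}$ is
the quotient by this $\ZZ^2$ of a toric degeneration of $(\CC^\times)^2$. Its
central fiber $F_\infty$ is a degree six del Pezzo surface with the opposite
sides of its toric hexagon identified. Thus $F_\infty$ is the disjoint union
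of $(\CC^\times)^2$, three copies of $\CC^\times$, and two triple points.

\item\label{E3} \cite[Corollary~3.3 and Construction~3.5]{Engel}
After a local cyclic base change of degree $3$ at $0$, or degree $4$ at $1$,
the family $V$ extends to a smooth proper family of tori over the disc, and
the deck transformations extend with it.

\item\label{E4} \cite[Theorem~5.1]{Engel}
There is a basis $(e_1,e_2,e_3,e_4)$ of $\Lambda$ in which $\psi$ is the last
coordinate, $\delta=-2e_1-e_2+3e_3$, and
\begin{align*}
A_0&:(e_1,e_2,e_3,e_4)\longmapsto(e_2,\,-e_1-e_2,\,e_3-e_1,\,e_4),\\
A_1&:(e'_1,e'_2,e'_3,e'_4)\longmapsto(-e'_2,\,e'_1,\,e'_3-e'_2,\,e'_4).
\end{align*}
Here $(e'_1,e'_2,e'_3,e'_4)=(e_1,\,e_1+e_2-e_3,\,e_3,\,e_1+e_4)$.
\end{enumerate}

To match the notation of \cite{Via}, put $a=e_1-e_3$, $b=e_3$, $u_0=e_4$ and
$u_1=e_4'$.

\begin{lemma}
\label{mono}
For $i=0,1$, the vectors $\delta,a,b,u_i$ form a basis of $\Lambda$ with last
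coordinate $\psi$, and $A_i$ fixes $\delta$, $u_i$ and $\psi$. Moreover,
\begin{gather}
u_1-u_0=a+b, \label{diff}\\
A_0a=-\delta-a+b,\qquad A_0b=-a,\qquad A_1a=-b,\qquad A_1b=\delta+a.
\label{act}
\end{gather}
On $W=\Ker\psi/\ZZ\delta=\ZZ a\oplus\ZZ b$, the maps $A_0$ and $A_1$ have
orders $3$ and $4$, determinant $1$, and no eigenvalue $1$.
\end{lemma}

\begin{proof}
Substitute $e_1=a+b$, $e_2=-\delta-2a+b$, $e_3=b$ and $e_2'=-\delta-a+b$ in
\ref{E4}. The characteristic polynomials on $W$ are $z^2+z+1$ and $z^2+1$.
\end{proof}

\subsection{The fillings and the circle action}
\label{fillings}

We start at infinity. By \ref{E2}, the vectors fixed by $A_\infty$ are the
classes of loops in $S^1\times S^1\subset(\CC^\times)^2$. This compact torus
acts on the toric degeneration and commutes with $\ZZ^2$, so it acts on
$N_\infty$, fixing the triple points. Lemma~\ref{mono} shows that $A_0A_1$
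fixes $\delta$ and $a$. Hence
\begin{equation}
\label{cusp}
\parbox{0.82\textwidth}{the fiberwise translations by $\theta\delta$ and by
$\theta a$, for $\theta\in\RR/\ZZ$, extend to circle actions on $N_\infty$,
and both actions have a fixed point.}
\end{equation}

Now let $m_0=3k$ and $m_1=4l$ be coprime. Choose $v_i\in\Lambda$ with
$A_iv_i=v_i$, for $i=0,1$, such that the integers $n_i=\psi(v_i)$ satisfy
\begin{equation}
\label{bezout}
|m_1n_0+m_0n_1|=1.
\end{equation}
For instance, solve \eqref{bezout} for $n_0,n_1$ and take $v_i=n_iu_i$.
Condition \eqref{bezout} implies that $n_i$ is prime to $m_i$. The translation
vectors of \cite{Via} are the $v_i/m_i$.

Let $\Delta_i=\{|q|<2\}$ be a small coordinate disc about $i\in\{0,1\}$, let
$\widetilde\Delta_i$ be its cover $q=s^{m_i}$, and put
$\zeta_i=e^{2\pi\ii/m_i}$. Pull the family in \ref{E3} back to
$\widetilde\Delta_i$, and replace each fiber by its group of translations.
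This gives a family of compact complex Lie groups
$\mathcal T_i\to\widetilde\Delta_i$, on which $s\mapsto\zeta_is$ lifts to an
automorphism $\rho_i$ respecting the group structures. The origin $\sigma$
identifies $V|_{\Delta_i\setminus\{i\}}$ with
$(\mathcal T_i|_{s\neq0})/\langle\rho_i\rangle$.

Consider the half-planes $D_0=\{\operatorname{Re}t<\frac23\}$ and
$D_1=\{\operatorname{Re}t>\frac13\}$. Transport $\Lambda$ to the fiber $s=1$
along a path in $D_i\setminus\{i\}$. Each $\lambda\in\Lambda$ then determines
a period $\lambda(s)$, holomorphic on $\widetilde\Delta_i$. Real combinations
of periods identify $\mathcal T_i$ smoothly with $T\times\widetilde\Delta_i$,
where $T=(\Lambda\otimes\RR)/\Lambda$, and in these coordinates
$\rho_i(x,s)=(A_i^{-1}x,\zeta_is)$. Composing with translation by the
holomorphic section $v_i(s)/m_i$ gives the biholomorphism
\begin{equation}
\label{twist}
\widetilde\rho_i(x,s)=\bigl(A_i^{-1}x+v_i/m_i,\ \zeta_is\bigr).
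\end{equation}
Over $s\ne0$, let $\Psi_i$ be the fiberwise translation by
$\frac{\log s}{2\pi\ii}\,v_i(s)$. It is single-valued because $v_i(s)$ is a
period.

\begin{proposition}
\label{logprop}
The map $\widetilde\rho_i$ generates a free action of $\ZZ/m_i$. The central
fiber of the complex manifold
$N_i=\mathcal T_i/\langle\widetilde\rho_i\rangle$ over $\Delta_i$ is $m_iF_i$,
where $F_i=T/\langle\widetilde\rho_i\rangle$. The map $\Psi_i$ induces a
biholomorphism $V|_{\Delta_i\setminus\{i\}}\to N_i\setminus F_i$.
\end{proposition}

\begin{proof}
As $A_iv_i=v_i$, the power $\widetilde\rho_i^{\,m_i}$ is translation by $v_i$,
which is the identity. The map $\widetilde\rho_i$ increases the function
$\psi:T\to\RR/\ZZ$ by $n_i/m_i$, which has order $m_i$, so the action is free.
Thus $s$ is a local equation for $F_i$, and $q=s^{m_i}$ gives the multiplicity.
Finally, replacing $s$ by $\zeta_is$ increases $\frac{\log s}{2\pi\ii}$ by
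$1/m_i$, so $\Psi_i\rho_i=\widetilde\rho_i\Psi_i$.
\end{proof}

Gluing $N_0$ and $N_1$ to $V\cup N_\infty$ by these maps defines
$f:X=X_{3k,4l}(u)\to\PP^1$. For $i=0,1$, put $Y_i=f^{-1}(D_i)$.

\begin{lemma}
\label{circle}
The translations by $\theta\delta$ extend to a circle action on $X$, which is
free on $F_0$ and $F_1$. For $i=0,1$, the space $Y_i$ deformation retracts
onto $F_i$, and the inclusion $T\subset Y_i$ is homotopic to the covering map
$T\to F_i$.
\end{lemma}

\begin{proof}
The translations are defined on $V$ because $\delta$ is monodromy invariant.
They extend over $N_\infty$ by \eqref{cusp}, and over $N_0,N_1$ because they
commute with $\widetilde\rho_i$ and $\Psi_i$. Suppose that
$x+\theta\delta=\widetilde\rho_i^{\,j}x$ on the central torus. Applying $\psi$
gives $m_i\mid j$, and then $\theta\in\ZZ$. This proves freeness.

Since $f$ is a fiber bundle over $D_i\setminus\{i\}$, we can retract $Y_i$ onto
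the part over $|q|\le1$, and move $T$ to the fiber $s=1$. The homotopy
$(x,s)\mapsto(x,rs)$, for $0\le r\le1$, commutes with \eqref{twist} and
completes the retraction.
\end{proof}

\section{Fundamental group}
\label{fund}

To show that a group is trivial, it is enough to find generators and
sufficiently many relations. We therefore need not know the fundamental groups
of the fillings.

\begin{theorem}
\label{simply}
The threefold $X$ is simply connected.
\end{theorem}

\begin{proof}
The complement of $V$ in $X$ is a proper analytic subset, so
$\pi_1(V)\to\pi_1(X)$ is onto. Hence $\pi_1(X)$ is generated by $\Lambda$ and
the loops $x_i=\sigma\circ\gamma_i$, for $i=0,1$. Since $\sigma$ extends over
$\infty$, we have $x_0x_1=1$.

By \eqref{cusp}, the loops $\delta$ and $a$ are orbits of circle actions with
fixed points on the connected space $N_\infty$, so they contract. So does
$b=-A_1a$, which is freely homotopic to $-a$. Therefore each
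$\lambda\in\Lambda$ maps to $c^{\psi(\lambda)}$, where $c$ is the image of
$u_0$. The remaining generators $c$ and $x_0$ commute, because $A_0u_0=u_0$.

The disc $\{0\}\times\{|s|\le1\}$ maps into $N_i$. Applying $\Psi_i^{-1}$ to
its boundary gives the loop $\theta\mapsto(-\theta v_i,e^{2\pi\ii\theta})$,
which represents $v_i^{-1}x_i^{m_i}$ in $\pi_1(V)$. Thus the relations
\[
x_0^{m_0}=c^{n_0},\qquad x_0^{-m_1}=c^{n_1}
\]
hold in the abelian group $\pi_1(X)$. Their determinant is $\pm1$ by
\eqref{bezout}, so $c=x_0=1$.
\end{proof}

\section{Integral homology}
\label{hom}

Coefficients are in $\ZZ$ unless shown otherwise, and we identify $H_2(T)$
with $\bigwedge^2\Lambda$. If the circle acts on a space $Z$, the \emph{sweep}
of a loop $\gamma$ in $Z$ is the singular torus
$(\theta,r)\mapsto\theta\cdot\gamma(r)$. The sweep of a contractible loop
extends over a solid torus, so its class in $H_2(Z)$ is zero. We apply this
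remark first to the action of $\delta$ on $X$, and then to the action of $a$
on $N_\infty$.

\subsection{The multiple fibers}

\begin{lemma}
\label{finite}
For $i=0,1$, the map $H_2(F_i)\to H_2(X)$ is zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{circle}, $F_i$ is a principal circle bundle over a
three-manifold $B_i$. In the Gysin sequence
\[
H_1(B_i)\longrightarrow H_2(F_i)\longrightarrow H_2(B_i),
\]
the first map lifts a loop to a loop in $F_i$ and takes its sweep. The action
extends to $X$, where every loop contracts. Consequently,
\begin{equation}
\label{gysin}
\text{a class in $H_2(F_i)$ which vanishes in $H_2(B_i)$ vanishes in $H_2(X)$.}
\end{equation}

Now $B_i$ is the quotient by $\langle\widetilde\rho_i\rangle$ of the
three-torus with lattice $\Lambda/\ZZ\delta$. This three-torus is fibered over
$\RR/\ZZ$ by $\psi$, and the group acts freely on the base. So $B_i$ is a
bundle over a circle, and its fiber is the two-torus with lattice $W$. Its
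monodromy on $W$ is a power of $A_i$ with exponent prime to $m_i$, hence is
$A_i^{\pm1}$. This has determinant $1$ and no eigenvalue $1$, so the Wang
sequence gives
\begin{equation}
\label{wang}
H_2(B_i)\cong\ZZ,\quad\text{generated by the image of } a\wedge b.
\end{equation}

Consider the homomorphism $W\to H_2(B_i)$ which sends $w$ to the image of
$w\wedge u_i$. It is $A_i$-invariant, because $A_iu_i=u_i$ and the projection
to $B_i$ is invariant under $\widetilde\rho_i$. It therefore vanishes on the
finite-index subgroup $(A_i-I)W$. Since its target is $\ZZ$, it is zero.

By \eqref{gysin} and Lemma~\ref{circle}, both $a\wedge u_0$ and $a\wedge u_1$
lie in the kernel of $H_2(T)\to H_2(X)$. By \eqref{diff}, so does
\[
a\wedge b=a\wedge u_1-a\wedge u_0.
\]
Finally, by \eqref{wang}, every class in $H_2(F_i)$ is the sum of a multiple of
$a\wedge b$ and a class which vanishes in $H_2(B_i)$. Both terms vanish in
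$H_2(X)$.
\end{proof}

\subsection{The complement of the Mumford fiber}

Let $Y=X\setminus F_\infty=Y_0\cup Y_1$.

\begin{lemma}
\label{affine}
The group $H_1(Y)$ is infinite, and the map $H_2(Y)\to H_2(X)$ is zero.
\end{lemma}

\begin{proof}
The intersection $Y_0\cap Y_1$ lies over a strip and retracts onto $T$. By
Lemma~\ref{circle}, the Mayer--Vietoris sequence reads
\begin{equation}
\label{mv}
H_2(F_0)\oplus H_2(F_1)\to H_2(Y)\xrightarrow{\partial}\Lambda
\xrightarrow{j}H_1(F_0)\oplus H_1(F_1)\to H_1(Y).
\end{equation}
As $F_i$ is a quotient of $T$ by a finite group, we have
$H_1(F_i;\QQ)=\Lambda_\QQ/(A_i-I)\Lambda_\QQ$, where
$\Lambda_\QQ=\Lambda\otimes\QQ$. By Lemma~\ref{mono},
\[
(A_0-I)\Lambda_\QQ=\langle a+b,\ \delta+3a\rangle,\qquad
(A_1-I)\Lambda_\QQ=\langle a+b,\ \delta+2a\rangle .
\]
These planes meet in the line through $a+b$. Thus $j\otimes\QQ$ is a map
between four-dimensional spaces with kernel $\QQ(a+b)$. It is not onto, so
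$H_1(Y)$ is infinite. Since $a+b$ is primitive, we also get
$\Ker j\subset\ZZ(a+b)$.

Carry the linear loop $a$, with its base point on $\sigma$, around $\gamma_1$
and then around $\gamma_0$. By \eqref{act}, it traces a cylinder in $Y_1$ from
$a$ to $-b$, followed by a cylinder in $Y_0$ from $-b$ back to $a$. Together
they form a singular torus $\Sigma$ with $\partial[\Sigma]=\pm(a+b)$. By
\eqref{mv}, the group $H_2(Y)$ is generated by $[\Sigma]$ and the images of
$H_2(F_0)$ and $H_2(F_1)$.

These two images vanish in $H_2(X)$ by Lemma~\ref{finite}. To treat $\Sigma$,
deform $\gamma_0\gamma_1$ within $U$ to a circle $\gamma$ about $\infty$ in
$\Delta_\infty$. Then $\Sigma$ becomes the sweep of $\sigma\circ\gamma$ under
the action of $a$ in \eqref{cusp}. The loop $\sigma\circ\gamma$ contracts in
$\sigma(\Delta_\infty)\subset N_\infty$, so $[\Sigma]=0$ in $H_2(X)$.
\end{proof}

\subsection{Proof of the main theorem}

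\begin{corollary}
\label{sphere}
Whenever \eqref{bezout} holds, $X$ is diffeomorphic to $S^6$.
\end{corollary}

\begin{proof}
Duality for a compact, locally contractible subset of a closed oriented
manifold \cite[Section~3.3]{Hatcher} gives $H_p(X,Y)\cong H^{6-p}(F_\infty)$.
By \ref{E2}, the complement of $(\CC^\times)^2$ in $F_\infty$ has real
dimension two, so $H^4(F_\infty)=H^4_c((\CC^\times)^2)=\ZZ$. The sequence of
the pair $(X,Y)$ is therefore
\[
H_2(Y)\longrightarrow H_2(X)\longrightarrow\ZZ\longrightarrow H_1(Y)
\longrightarrow H_1(X)=0 .
\]
By Lemma~\ref{affine}, the first map is zero and $H_1(Y)$ is infinite. A
surjection from $\ZZ$ onto an infinite group is injective, so $H_2(X)=0$.

Poincar\'e duality and universal coefficients now show that $H_4(X)=H_5(X)=0$
and that $H_3(X)$ is free. Since $T$, $F_0$ and $F_1$ have Euler
characteristic zero, so does $Y$. Hence
\[
2-b_3(X)=\chi(X)=\chi(Y)+\chi(F_\infty)=2,
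\]
by \ref{E2}, and $H_3(X)=0$. Being simply connected, $X$ is a homotopy sphere.
Every smooth homotopy six-sphere is diffeomorphic to $S^6$ \cite{Smale,KM}.
\end{proof}

This proves part (i) of Theorem~\ref{t:main}. The next proposition gives parts
(ii) and (iii).

\begin{proposition}
\label{nonbih}
Let $f:X_{3k,4l}(u)\to\PP^1$ and $f':X_{3k',4l'}(u')\to\PP^1$ be constructed
from data satisfying \eqref{bezout}. If $\Phi$ is a biholomorphism from the
first threefold to the second, then $f'\circ\Phi=f$ and $(k,l)=(k',l')$.
Furthermore, the Kuranishi space of $X_{3k,4l}(u)$ has positive dimension.
\end{proposition}

\begin{proof}
Put $g=f'\circ\Phi$. The pullback by $g$ of the Fubini--Study form is
semipositive, and it is exact by Corollary~\ref{sphere}. Such a form vanishes
on every compact K\"ahler surface in $X$, as one sees by integrating it against
a K\"ahler form. So $g$ is constant on the fibers of $f$ over $U$ and, because
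$f$ is open, on all fibers. Thus $g=h\circ f$, where $h:\PP^1\to\PP^1$ is
continuous, holomorphic on $U$, and hence holomorphic. The same holds for
$\Phi^{-1}$, so $h$ is an automorphism.

For both fibrations, the only fiber with singular reduction lies over $\infty$,
and the multiple fibers over $\CC$ lie over $0$ and $1$. The multiplicity at
$1$ is even, so by coprimality the multiplicity at $0$ is odd. Hence $h$ fixes
$0,1,\infty$ and is the identity. Comparing multiplicities gives
$(k,l)=(k',l')$.

For the last assertion, keep $m_i$ and $v_i$ fixed and put
$X_\tau=X_{3k,4l}(e^{2\pi\ii\tau}u)$ for small $\tau\in\CC$. We check that this
is a holomorphic family. The pieces $V$ and $N_\infty$ are quotients of fixed
manifolds by actions depending holomorphically on $\tau$; in \ref{E2}, the unit
$c_4$ is multiplied by $e^{2\pi\ii\tau}$. By \ref{E1}, the effect on periods is
to replace $\lambda$ by $\lambda+\tau\psi(\lambda)\delta$. Since $\delta$ and
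$\psi$ are invariant, the same formula deforms $\mathcal T_i$ together with
$\rho_i$. The maps $\widetilde\rho_i$ and $\Psi_i$ are then holomorphic in
$\tau$ as well.

Every holomorphic family through $X_0$ is locally a pullback of the Kuranishi
family \cite{Kur}. If the Kuranishi space had dimension zero, we would have
$X_\tau\cong X_0$ for all small $\tau$. By the first assertion, their fibers
over $\frac12$ would be isomorphic. These fibers are $\CC^2/\Lambda_\tau$,
where
\[
\Lambda_\tau=\ZZ\delta\oplus\ZZ a\oplus\ZZ b\oplus\ZZ(u_0+\tau\delta).
\]
So for each small $\tau$ some $L\in\mathrm{GL}_2(\CC)$ would carry
$\Lambda_\tau$ onto $\Lambda_0$. The vectors $\delta,a,b$ are independent over
$\RR$, so they span $\CC^2$ over $\CC$. Hence the four vectors
$L\delta,La,Lb,L(u_0+\tau\delta)\in\Lambda_0$ determine first $L$ and then
$\tau$. This allows only countably many $\tau$, a contradiction.
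\end{proof}

\end{document}
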